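\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{result}{Result}}
\numberwithin{equation}{section}

\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Convergence of Feinberg--Zee spectra]{Composition of transpositions and convergence of Feinberg--Zee spectra}
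\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply composition of transpositions, an operation from the theory of ribbon Schur $Q$-functions, to tridiagonal sign matrices, and use it to decide when the spectra of the finite sections of the Feinberg--Zee hopping matrix converge. Chandler-Wilde, Chonchaiya and Lindner conjectured that they converge to the spectrum of the infinite matrix for every pseudo-ergodic sequence of signs. We disprove this, and show that it can fail almost surely for a stationary ergodic sequence. In the positive direction, we prove that for independent signs the spectra converge almost surely to the closure of the periodic spectra, and that for every pseudo-ergodic sequence their union is dense in this set.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A basic question about a non-self-adjoint operator is how much of its spectrum can be seen in the eigenvalues of its finite sections. A well-studied test case is the hopping model of Feinberg and Zee \cite{FZ,HOZ}, in which a sequence $b=(b_1,b_2,\ldots)$ of signs $\pm1$ determines the matrices
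$$A^b_n=\begin{pmatrix}0&1\\ b_1&0&\ddots\\ &\ddots&\ddots&1\\ &&b_{n-1}&0\end{pmatrix}.$$
Following Davies \cite{Dav}, call $b$ \emph{pseudo-ergodic} if every finite pattern of signs occurs in it. Chandler-Wilde, Chonchaiya and Lindner \cite{CCL2} showed that the infinite matrix then has a spectrum $\Sigma$ that does not depend on $b$, and that the pseudospectra and numerical ranges of $A_n^b$ converge to those of the infinite matrix. They also showed that $\spec A_n^b$ lies in the set $\Sigma_\pi\subseteq\Sigma$, the closure of the union of the spectra of the periodic bi-infinite sign matrices. They conjectured \cite[Section 1.1]{CCL2} that
$$\spec A_n^b\longrightarrow\Sigma\quad\text{for every pseudo-ergodic } b$$
in the Hausdorff metric, and proposed as a second conjecture the same statement with limit $\Sigma_\pi$. It is known that $\Sigma_\pi$ contains the unit disc \cite{CD}, and even the disc of radius $1.1$ \cite{CH}, and that the eigenvalues of all the finite matrices together are dense in $\Sigma_\pi$ \cite{H1}. None of this locates the eigenvalues for a given sequence. In this paper we disprove both conjectures, and prove that the second holds almost surely for independent signs. We do not address the separate conjecture that $\Sigma=\Sigma_\pi$.

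Our tool is the composition of transpositions of Barekat and van Willigenburg \cite{BvW}. They showed that joining copies of a diagram and its transpose alternately acts as a substitution on ribbon Schur $Q$-functions. For sign matrices this substitution becomes composition of polynomials. Related ideas have appeared before. Reflected sign patterns are used in \cite{CCL1,CCL2}, and polynomials whose inverse images preserve $\Sigma_\pi$ were found in \cite{CD,H2,CH}. The simplest case of the operation is the folding of continued fractions \cite{PS}, and we iterate it as in the proof of Shimizu's lemma \cite{Shi}. For independent entries, Goldsheid and Khoruzhenko \cite{GK} studied the limiting eigenvalue distribution of non-Hermitian Jacobi matrices, and Deroin and Dujardin \cite{DD} identified the support of an analogous measure for random walks on groups. We use neither of these two results.

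Section~\ref{sec:words} describes composition of transpositions in terms of words. In Section~\ref{sec:matrices} we compute its effect on sign matrices, and deduce in Proposition~\ref{prop:group} that on certain open sets any word can be cancelled by appending another. Section~\ref{sec:div} contains the counterexamples. A special case of Theorem~\ref{thm:generic} is the following, in which the bound $1$ is best possible.

\begin{result}
There is a pseudo-ergodic sequence $b$ such that, for every $r<1$, infinitely many of the matrices $A_n^b$ have no eigenvalue in the disc $|\lambda|\le r$.
\end{result}

By Theorem~\ref{thm:ergodic}, randomness alone does not restore convergence.

\begin{result}
For every $r<1$ there is a stationary ergodic sequence $b$ that almost surely is pseudo-ergodic and has infinitely many sections $A_n^b$ with no eigenvalue in $|\lambda|\le r$.
\end{result}

In Section~\ref{sec:conv} we use the same cancellation to build words that force an eigenvalue. This gives Theorems~\ref{thm:union} and~\ref{thm:iid}.

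\begin{result}
If $b$ is pseudo-ergodic then $\bigcup_{k\le n}\spec A_k^b\to\Sigma_\pi$. If the $b_i$ are independent and identically distributed with $0<\PP(b_i=1)<1$, then $\spec A_n^b\to\Sigma_\pi$ almost surely.
\end{result}

\section{Words}\label{sec:words}
A \emph{word} is a finite sequence $w=s_1\cdots s_n$ of signs, and $|w|=n$ is its \emph{length}. We allow the empty word $\emptyset$, and write $\bar a=-a$ for a sign $a$. A \emph{factor} of $w$ is a word formed by consecutive letters of $w$. If $w=uu'$ then $u$ is a \emph{prefix} of $w$, and $u'u$ is a \emph{cyclic shift} of $w$.

Words of length $n$ correspond to ribbons with $n+1$ cells: record $+$ when two consecutive cells share a row and $-$ when they share a column. The operations below are those of \cite[Section 2]{BvW} under this correspondence.

\subsection{Operations on words}
The \emph{transpose} of $w=s_1\cdots s_n$ is $w^t=\bar s_n\cdots\bar s_1$. Given also $u=a_1\cdots a_k$, the \emph{composition of transpositions} is the word
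$$u\bullet w=w\;a_1\;w^t\;a_2\;w\;a_3\;w^t\cdots,$$
in which the $k$ letters of $u$ separate $k+1$ blocks that alternate between $w$ and $w^t$.

\begin{example}
If $u=({+}{-})$ and $w=({+}{+}{-})$, then $w^t=({+}{-}{-})$ and
$$u\bullet w=({+}{+}{-})\,{+}\,({+}{-}{-})\,{-}\,({+}{+}{-}).$$
\end{example}

\begin{definition}
The \emph{folds} of a word $w$ along a sign $a$ are the words $w_0=w$ and $w_{k+1}=a\bullet w_k=w_k\,a\,w_k^t$.
\end{definition}

Note that $w_{k+1}^t=w_k\,\bar a\,w_k^t$. By induction, $w_k\bar a$ is a concatenation of $2^k$ blocks, each consisting of $w$ or $w^t$ followed by one sign.

\section{Sign matrices}\label{sec:matrices}
For $w=s_1\cdots s_n$, let $A_w$ be the matrix $A_n^b$ with $b_i=s_is_{i+1}$. Every finite sign matrix arises in this way from exactly two words, which are negatives of each other. Put
$$p_w(\lambda)=\lambda\det(\lambda I-A_w),\qquad p_\emptyset(\lambda)=\lambda .$$
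This is a monic polynomial of degree $n+1$, and it is even or odd. The zeros of all the $p_w$ together form the countable set $\sigma_\infty$ of eigenvalues of finite sign matrices. Writing $\DD$ for the open unit disc, we have from \cite{CD,H1,CCL2} that
\begin{equation}\label{eq:known}
\overline{\DD}\subseteq\Sigma_\pi=\overline{\sigma_\infty}\subseteq\Sigma .
\end{equation}

\subsection{\texorpdfstring{Transfer matrices and $\bullet$}{Transfer matrices and composition}}
Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. All norms are Euclidean or operator norms. Set
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad M(x)=S+x\,e_1e_1\tp,\qquad T_w=M(s_1\lambda)\cdots M(s_n\lambda),$$
and let $K_w=e_1\tp T_we_1$. The first row of $T_w$ is $(K_w,-K_{s_1\cdots s_{n-1}})$, and its first column is $(K_w,K_{s_2\cdots s_n})\tp$. Comparing three-term recurrences gives
\begin{equation}\label{eq:det}
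\det(\lambda I-A_w)=s_1\cdots s_nK_w .
\end{equation}
Throughout, $\pm$ denotes a sign that does not depend on $\lambda$. Since $M(-x)=-M(x)\tp$, we have
\begin{equation}\label{eq:transpose}
T_{w^t}=(-1)^{|w|}T_w\tp .
\end{equation}
If $\det T=1$ then $TST\tp=S$, and hence
\begin{equation}\label{eq:fold}
TM(x)T\tp=S+x\,vv\tp,\qquad\text{where } v=Te_1 .
\end{equation}

\begin{proposition}\label{prop:comp}
For all words $u$ and $w$ we have $p_{u\bullet w}=p_u\circ p_w$.
\end{proposition}

\begin{proof}
Let $u=a_1\cdots a_k$, and fix $\lambda$ with $\kappa=K_w(\lambda)\neq0$. Write $T_w=LD^2U$, where $L$ is lower unitriangular, $U$ is upper unitriangular and $D=\diag(\sqrt\kappa,1/\sqrt\kappa)$. By \eqref{eq:fold},
$$UM(x)U\tp=L\tp M(x)L=M(x),\qquad DM(x)D=M(\kappa x).$$
Together with \eqref{eq:transpose} this gives
$$T_{u\bullet w}=\pm LD\,M(a_1\kappa\lambda)\cdots M(a_k\kappa\lambda)\,DU',$$
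where $U'$ is $U$ or $L\tp$. Therefore $K_{u\bullet w}(\lambda)=\pm\kappa K_u(\kappa\lambda)$. By \eqref{eq:det} and the parity of $p_u$ we get $p_{u\bullet w}=\pm p_u\circ p_w$, and both polynomials are monic.
\end{proof}

\begin{remark}
Expanding $T_uM(a\lambda)T_w$ gives $p_{u+w}+p_{u-w}=2p_up_w$, and \eqref{eq:transpose} gives $p_{w^t}=p_w$. Thus the polynomials $2p_w$ satisfy the relations that, by \cite[Section 3]{BvW}, generate all relations among ribbon Schur $Q$-functions. Proposition~\ref{prop:comp} is the counterpart of the substitution map in \cite[Section 4]{BvW}.
\end{remark}

Define the open sets
$$\cL_w=\{\lambda\in\mathbb C:|p_w(\lambda)|<1\},\qquad \cL=\bigcup_w\cL_w .$$
In particular $\cL_\emptyset=\DD$.

\begin{corollary}\label{cor:lem}
We have $\sigma_\infty\subseteq\cL\subseteq\Sigma_\pi$, so $\cL$ is dense in $\Sigma_\pi$.
\end{corollary}

\begin{proof}
The first inclusion is clear. Proposition~\ref{prop:comp} shows that $p_w^{-1}(\sigma_\infty)\subseteq\sigma_\infty$. As $p_w$ is an open map and $\sigma_\infty\cap\DD$ is dense in $\DD$, it follows that $\cL_w\subseteq\overline{\sigma_\infty}$. Now use \eqref{eq:known}.
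\end{proof}

\subsection{Approximate inverses}
For a nonempty compact set $C$ and a word $u$, let
$$\delta_C(u)=\min_{\varepsilon=\pm1}\ \max_{\lambda\in C}\|T_u(\lambda)-\varepsilon I\| .$$
Then $\delta_C(u^t)=\delta_C(u)$ and $1+\delta_C(uu')\le(1+\delta_C(u))(1+\delta_C(u'))$. Moreover, by \eqref{eq:det},
\begin{equation}\label{eq:free}
\delta_C(u)<1\quad\Longrightarrow\quad \spec A_u\cap C=\emptyset .
\end{equation}

\begin{lemma}\label{lem:folds}
Let $C\subset\cL_w$ be compact, and let $w_k$ be the folds of $w$ along $a$. Then the maximum of $\delta_C(q)$ over the cyclic shifts $q$ of $w_k\bar a$ tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ with $|p_w|\le\theta$ on $C$. All estimates below are uniform on $C$. Let $v_k=(x_k,y_k)\tp$ be the first column of $T_{w_k}$. By \eqref{eq:transpose} and \eqref{eq:fold},
$$T_{w_{k+1}}=\pm(S+a\lambda v_kv_k\tp),$$
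so that
$$x_{k+1}=\pm\lambda x_k^2,\qquad y_{k+1}=\pm(1+a\lambda x_ky_k).$$
Thus $|\lambda x_k|=|p_w|^{2^k}\le\theta^{2^k}$, and $x_k=O(\theta^{2^k})$. Since $|y_{k+1}|\le1+\theta|y_k|$, the $y_k$ are bounded, and so $y_{k+1}^2=1+O(\theta^{2^k})$. Consequently
$$T_{w_k}=\pm(S+a\lambda e_2e_2\tp)+O(\theta^{2^{k-2}}).$$
Direct multiplication gives $(S+a\lambda e_2e_2\tp)M(-a\lambda)=-I$. Hence $\delta_C(w_k\bar a)=O(\theta^{2^{k-2}})$.

Let $\beta_k$ be the largest value on $C$ of $\|T_u\|$, as $u$ runs over the prefixes of $w_k$ and $w_k^t$. A prefix of $w_{k+1}$ or $w_{k+1}^t$ is either a prefix of $w_k$, or consists of $w_k$, one sign, and a prefix of $w_k^t$. Since the $T_{w_k}$ are bounded, $\beta_{k+1}\le c\beta_k$ for a constant $c$.

If $q$ is a cyclic shift of $w_k\bar a$, then $T_q=T_u^{-1}T_{w_k\bar a}T_u$ for some prefix $u$ of $w_k$. As $\det T_u=1$ we have $\|T_u^{-1}\|=\|T_u\|$. Therefore $\delta_C(q)=O(c^{2k}\theta^{2^{k-2}})$, which tends to $0$.
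\end{proof}

\begin{example}
The third fold of $\emptyset$ along $+$ is ${+}{+}{-}{+}{+}{-}{-}$, and its matrix has characteristic polynomial $\lambda^7$. Appending the sign $-$ gives the characteristic polynomial $1-\lambda^4-\lambda^6+\lambda^8$, which is already close to $1$ on a small disc.
\end{example}

Let $\cG$ be the group of polynomial matrices generated by $M(\lambda)$ and $M(-\lambda)$. The matrices $T_u$ form only a subsemigroup of $\cG$, but on $\cL_w$ they approximate all of it.

\begin{proposition}\label{prop:group}
Let $C\subset\cL_w$ be compact. Every element of $\cG$ is a uniform limit on $C$ of matrices $\pm T_z$. In particular, for every word $u$ and every $\epsilon>0$ there is a word $z$ with $\delta_C(uz)<\epsilon$.
\end{proposition}

\begin{proof}
The set of such limits is closed under multiplication and contains $M(\pm\lambda)$. By Lemma~\ref{lem:folds} it contains $M(-a\lambda)^{-1}$ for both signs $a$, so it contains $\cG$. For the last assertion, approximate $T_u^{-1}$.
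\end{proof}

\section{Divergence of spectra}\label{sec:div}
Give $\{\pm1\}^{\mathbb N}$ the product topology. A subset is \emph{residual} if it contains a countable intersection of dense open sets, and by Baire's theorem residual sets are nonempty.

\begin{theorem}\label{thm:generic}
There is a residual set of pseudo-ergodic sequences $b$ with the following property. For every word $w$ and every compact $C\subset\cL_w$, infinitely many of the matrices $A_n^b$ have no eigenvalue in $C$.
\end{theorem}

\begin{proof}
For a word $w$ and integers $m,N\ge2$, consider the set of $b$ for which some $A^b_n$ with $n\ge N$ has no eigenvalue in the compact set $C=\{|p_w|\le1-1/m\}$. This set is open. It is also dense: any initial segment of a sequence is described by a word $u$, which we may lengthen so that $|u|\ge N$, and Proposition~\ref{prop:group} and \eqref{eq:free} provide $z$ with $\spec A_{uz}\cap C=\emptyset$.

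The set of $b$ containing a given finite pattern is open and dense as well. The intersection of all these countably many sets has the required properties.
\end{proof}

\begin{corollary}
For $b$ as in Theorem~\ref{thm:generic}, the sets $\spec A_n^b$ converge neither to $\Sigma$ nor to $\Sigma_\pi$. More precisely,
\begin{equation}\label{eq:sharp}
\limsup_{n\to\infty}\ \min\{|\lambda|:\lambda\in\spec A_n^b\}=1,
\end{equation}
and the set of $\lambda$ whose distance from $\spec A_n^b$ tends to $0$ is nowhere dense. For no sequence $b$ is the left side of \eqref{eq:sharp} greater than $1$.
\end{corollary}

\begin{proof}
Taking $w=\emptyset$ shows that the upper limit is at least $1$, whereas $0\in\Sigma_\pi\subseteq\Sigma$. For every $b$ we have $\det A_n^b\in\{0,\pm1\}$, so some eigenvalue has modulus at most $1$. Finally, the set in question lies in $\Sigma_\pi\setminus\cL$, which is closed and has no interior by Corollary~\ref{cor:lem}.
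\end{proof}

These sequences need not have pattern frequencies. We now repeat the cancellation at every scale to obtain a stationary example.

\begin{theorem}\label{thm:ergodic}
Let $C\subset\cL_w$ be compact. There are integers $n_i\to\infty$ and a stationary ergodic random sequence $b$ such that, almost surely, $b$ is pseudo-ergodic and $A^b_{n_i}$ has no eigenvalue in $C$ for all large $i$.
\end{theorem}

\begin{proof}
Write $\delta=\delta_C$. If $\delta(u)\le\eta$ then $|p_{uw}|\le|p_w|+\eta|\lambda|\,\|T_w\|$ on $C$. Hence we may fix $0<\eta<1$ such that
\begin{equation}\label{eq:eta}
\delta(u)\le\eta\quad\Longrightarrow\quad C\subset\cL_{uw}.
\end{equation}
By Proposition~\ref{prop:group}, for each $i\ge1$ there is a word $z_i$ with $\delta(z_i)\le\eta/3$ that has every word of length $i$ as a factor. Put $m_i=|z_{i+1}w|$ and $N_i=2^i(m_i+2)$.

We construct words $f_i$ with $C\subset\cL_{f_i}$, starting from $f_1=z_1w$. Given $f_i$, let $q_i$ be its $k_i$-th fold along $+$, followed by the sign $-$. By Lemma~\ref{lem:folds} we can choose $k_i\ge2$ so that $\delta\le\eta/3$ on the power $q_i^{N_i}$ and on every cyclic shift of $q_i$. Set
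$$n_i=|q_i|=2^{k_i}(|f_i|+1),\qquad f_{i+1}=q_i^{N_i}z_{i+1}w .$$
Since $(1+\eta/3)^2-1\le\eta$, we have $C\subset\cL_{f_{i+1}}$ by \eqref{eq:eta}, and the construction continues.

Call a word $u$ of length $n_i$ \emph{$i$-good} if $\delta(u)<1$ and every word of length $i$ is a factor of $u$. Transposition preserves this property. Every cyclic shift of $q_i$ is $i$-good, because it contains $f_i$ or $f_i^t$, and hence $z_i$ or $z_i^t$. Let $g_i(f)$ be the number of occurrences of $i$-good factors in a word $f$, divided by $|f|+1$. Then $g_i(f^t)=g_i(f)$.

The factors of $q_i^{N_i}$ of length $n_i$ are cyclic shifts of $q_i$, so
$$g_i(f_{i+1})\ge\frac{(N_i-1)n_i}{N_in_i+m_i+1}\ge1-2^{-i}.$$
For $j>i$, the word $f_{j+1}$ contains $2^{k_j}N_j$ disjoint copies of $f_j$ or $f_j^t$, so
$$g_i(f_{j+1})\ge\frac{N_jn_j}{N_jn_j+m_j+1}\,g_i(f_j)\ge(1-2^{-j})\,g_i(f_j).$$
Therefore $g_i(f_j)\ge1-2^{1-i}$ whenever $j>i$.

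Let $\mu_j$ be the law of the periodic sequence $f_j\,{+}\,f_j\,{+}\cdots$ shifted by a uniformly chosen one of $0,\ldots,|f_j|$. Let $\mu$ be a weak limit point of the $\mu_j$. It is shift-invariant, and under $\mu$ the word $s_1\cdots s_{n_i}$ is $i$-good with probability at least $1-2^{1-i}$. By the Borel--Cantelli lemma, almost surely this word is $i$-good for all large $i$. The same is then true under some ergodic component of $\mu$.

Sample $s$ from this component and put $b_n=s_ns_{n+1}$. Then $b$ is stationary and ergodic. It is almost surely pseudo-ergodic, since $s$ is, and the assertion about eigenvalues follows from \eqref{eq:free}.
\end{proof}

\section{Convergence of spectra}\label{sec:conv}
Every $\spec A_n^b$ lies in the compact set $\Sigma_\pi$, in which $\sigma_\infty\setminus\{0\}$ is dense. To prove convergence it is therefore enough to find eigenvalues near each nonzero point of $\sigma_\infty$.

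\subsection{Words that force an eigenvalue}
A large diagonal entry nearly splits a tridiagonal matrix in two. Sign matrices have no such entries, but Proposition~\ref{prop:group} lets us imitate them.

\begin{lemma}\label{lem:trap}
Let $\lambda_0\ne0$ be an eigenvalue of $A_w$. Let $\Gamma\subset\cL_w$ be a circle centred at $\lambda_0$ on which $p_w\neq0$, and let $R\ge1$. There is a nonempty word $h$ such that the following hold for all polynomial vectors $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)\tp$ that vanish nowhere on $\Gamma$.
\begin{enumerate}
\item If $\|X\|\le R|X_1|$ and $\|Y\|\le R|Y_1|$ on $\Gamma$, then $XT_hY$ has a zero inside $\Gamma$.
\item If $\|X\|\le R|X_2|$ on $\Gamma$, then $XT_h^{-1}e_2$ has a zero inside $\Gamma$.
\end{enumerate}
\end{lemma}

Note that every sufficiently small circle centred at $\lambda_0$ satisfies the hypotheses.

\begin{proof}
For odd $N\ge1$ we have
$$M(N\lambda)=\bigl(M(\lambda)M(-\lambda)^{-1}\bigr)^{(N-1)/2}M(\lambda)\in\cG .$$
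Uniformly on $\Gamma$,
$$M(N\lambda)T_wM(N\lambda)=N^2\lambda^2K_w\,e_1e_1\tp+O(N).$$
Take $N$ large and apply Proposition~\ref{prop:group} with $C=\Gamma$. We obtain a word $h$, which we may take nonempty, and a polynomial $\varphi=\pm N^2\lambda^2K_w$ with
$$\|T_h-\varphi\,e_1e_1\tp\|<R^{-2}|\varphi|\quad\text{on }\Gamma .$$
In case (1) this gives $|XT_hY-\varphi X_1Y_1|<|\varphi X_1Y_1|$ on $\Gamma$. Since $\varphi(\lambda_0)=0$, Rouch\'e's theorem supplies a zero.

As $T_h^{-1}=ST_h\tp S^{-1}$, we also have $\|T_h^{-1}-\varphi\,e_2e_2\tp\|<R^{-2}|\varphi|$. Case (2) follows in the same way, by comparison with $\varphi X_2$.
\end{proof}

This already shows that a pseudo-ergodic sequence cannot avoid part of $\Sigma_\pi$ for all large $n$.

\begin{theorem}\label{thm:union}
If $b$ is pseudo-ergodic, then $\bigcup_{n\ge n_0}\spec A_n^b$ is dense in $\Sigma_\pi$ for every $n_0\ge1$. In particular, $\bigcup_{k\le n}\spec A_k^b\to\Sigma_\pi$ in the Hausdorff metric.
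\end{theorem}

\begin{proof}
Choose signs $s_n$ with $b_n=s_ns_{n+1}$, and write
$$K_n=K_{s_1\cdots s_n},\qquad X^{(n)}=e_1\tp T_{s_1\cdots s_n}=(K_n,-K_{n-1}).$$
Suppose the first assertion fails. Then there is a disc $V$, centred at some $\lambda_0\in\sigma_\infty$ and not containing $0$, in which no $K_n$ with $n\ge n_0$ vanishes.

Since $K_{n+1}=s_{n+1}\lambda K_n-K_{n-1}$, the functions $K_{n-1}/(s_{n+1}\lambda K_n)$ with $n>n_0$ are holomorphic on $V$ and omit $0$ and $1$. By Montel's theorem they are equicontinuous in the spherical metric. On a small enough disc about $\lambda_0$, each of them therefore has modulus at most $2$ throughout or at least $1/2$ throughout. Hence there are $R\ge1$ and a circle $\Gamma\subset V$ as in Lemma~\ref{lem:trap} such that, for each $n>n_0$,
$$\|X^{(n)}\|\le R|K_n|\ \text{ on }\Gamma\qquad\text{or}\qquad\|X^{(n)}\|\le R|K_{n-1}|\ \text{ on }\Gamma .$$

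Let $h$ be given by the lemma, and let $j=|h|$. The word $hh$ or its negative occurs in $s$ after position $n_0+1$. Replacing $s$ by $-s$ changes each $K_n$ only by a sign, so we may assume that $hh$ occurs. Let the first copy of $h$ end at position $n$. Under the first alternative, $K_{n+j}=X^{(n)}T_he_1$ has a zero in $V$. Under the second, $K_{n-j-1}=-X^{(n)}T_h^{-1}e_2$ has a zero in $V$. Both are contradictions.
\end{proof}

\subsection{Independent signs}
From now on the $b_i$ are independent and identically distributed with $0<\PP(b_i=1)<1$. Put
$$B(a)=\begin{pmatrix}\lambda&-a\\1&0\end{pmatrix},\qquad v_k=B(b_1)\cdots B(b_k)e_1=\begin{pmatrix}P_k\\Q_k\end{pmatrix}.$$
Here $P_k=\det(\lambda I-A_k^b)$, and $Q_k$ is the minor obtained by deleting the first row and column. By \eqref{eq:det}, if $A_u=A_k^b$ then $T_ue_1=(\pm P_k,\pm Q_k)\tp$.

We use Furstenberg's theorem in the following form \cite{Fur}, \cite[Chapter 4]{BQ}. Let $G_1,G_2,\ldots$ be independent random matrices in $GL_2(\mathbb C)$, with a common finitely supported law and $|\det G_i|=1$. Suppose that the group generated by the support is unbounded and preserves no finite nonempty set of lines. Then $L^{-1}\EE\log\|G_1\cdots G_Lv\|$ tends to a positive constant as $L\to\infty$, uniformly over unit vectors $v$.

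\begin{definition}
Given a circle $\Gamma$ and numbers $R$ and $k_1$, a sign sequence is \emph{$(\Gamma,R,k_1)$-tame} if $\|v_k\|\le R|P_k|$ on $\Gamma$ for all $k\ge k_1$.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $\lambda_0\ne0$. There are $R$, $k_1$, and arbitrarily small circles $\Gamma$ centred at $\lambda_0$, such that $b$ is $(\Gamma,R,k_1)$-tame with positive probability.
\end{lemma}

\begin{proof}
\emph{Step 1: growth at a point.} At $\lambda=\lambda_0$, the group generated by $B(1)$ and $B(-1)$ contains $J=B(1)^{-1}B(-1)=\diag(1,-1)$, and hence
$$B(1)JB(1)^{-1}J=-\begin{pmatrix}1&2\lambda_0\\0&1\end{pmatrix}.$$
The powers of this matrix are unbounded, and the only line with a finite orbit under it is $\mathbb Ce_1$, which $B(1)$ moves. So Furstenberg's theorem applies. By continuity there are $L$ and a disc $V$ about $\lambda_0$ such that
$$\EE\log\|B(b_1)\cdots B(b_L)v\|\ge1\qquad(\lambda\in V,\ \|v\|=1).$$
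These logarithms are uniformly bounded. Taylor's theorem therefore gives $\tau>0$ with $\EE\|B(b_1)\cdots B(b_L)v\|^{-\tau}\le e^{-\tau/2}$ for the same $\lambda$ and $v$. Applying the factors of $v_k$ from the right, $L$ at a time, we get $\EE\|v_k\|^{-\tau}=O(e^{-\tau k/(2L)})$. With $\gamma=1/(4L)$, Markov's inequality gives a constant $c$ such that
\begin{equation}\label{eq:ld}
\PP\bigl(\|v_k(\lambda)\|<2e^{\gamma k}\bigr)\le ce^{-\tau\gamma k}\qquad(\lambda\in V,\ k\ge1).
\end{equation}

\emph{Step 2: growth on a circle.} Suppose that the disc $|\lambda-\lambda_0|\le3r$ lies in $V$, and let $E_k$ be the part of this disc where $\|v_k\|<2e^{\gamma k}$. Let $\Gamma$ have centre $\lambda_0$ and a radius chosen uniformly from $[r,2r]$, independently of $b$.

The polynomial $P_kQ_k$ has at most $2k$ zeros, so $\Gamma$ passes within $r/k^3$ of one of them with probability at most $4/k^2$. Suppose that it does not, and that $\|v_k(\lambda)\|<e^{\gamma k}$ at some $\lambda\in\Gamma$. Moving $\lambda$ by at most $r/(2k^4)$ multiplies $|P_k|$ and $|Q_k|$ by at most $(1+1/(2k))^k<2$. Thus $E_k$ has area at least $\pi r^2/(4k^8)$. By \eqref{eq:ld} its expected area is at most $9\pi r^2ce^{-\tau\gamma k}$, so this happens with probability at most $36ck^8e^{-\tau\gamma k}$.

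Both bounds are summable and do not depend on $r$. Hence, for all large $k_0$ and every such $r$, there is a fixed circle $\Gamma$ with radius in $[r,2r]$ for which the event
\begin{equation}\label{eq:event}
\|v_k\|\ge e^{\gamma k}\ \text{ on }\Gamma\text{ for all }k\ge k_0
\end{equation}
has probability at least $1/2$.

\emph{Step 3: directions.} Give the lines in $\mathbb C^2$ the metric $d(v,v')=|\det(v,v')|/(\|v\|\|v'\|)$, and let $\epsilon>0$. We have $|\det(v_k,v_{k+1})|=1$, so on the event \eqref{eq:event} we have $d(v_k,v_{k+1})\le e^{-2\gamma k}$ on $\Gamma$ for $k\ge k_0$. Choose $k_0$ so that these bounds sum to at most $\epsilon/2$.

There are only finitely many possibilities for the polynomial vector $v_{k_0}$, and none of them vanishes anywhere. So for all small $r$ we have $d(v_{k_0}(\lambda),v_{k_0}(\lambda_0))\le\epsilon/2$ on $\Gamma$. On the event \eqref{eq:event}, therefore,
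\begin{equation}\label{eq:const}
d\bigl(v_k(\lambda),v_{k_0}(\lambda_0)\bigr)\le\epsilon\qquad(\lambda\in\Gamma,\ k\ge k_0).
\end{equation}

\emph{Step 4: one more sign.} The first entry of $B(a)(x,y)\tp$ is $\lambda x-ay$. Let $\kappa=\min(1,|\lambda_0|)$. If $(x,y)\tp$ is a unit vector in the direction of $v_{k_0}(\lambda_0)$, then by the parallelogram law $|\lambda_0x-ay|\ge\kappa$ for at least one sign $a$. Take $\epsilon$ and $r$ small enough in terms of $\lambda_0$. Then \eqref{eq:const} implies, for this $a$, that
$$|\lambda P_k-aQ_k|\ge\tfrac12\kappa\|v_k\|\quad\text{on $\Gamma$ for all }k\ge k_0 .$$
Also $\|B(a)\|\le|\lambda_0|+2$ on $\Gamma$. So the sequence $(a,b_1,b_2,\ldots)$ is $(\Gamma,R,k_0+1)$-tame with $R=2(|\lambda_0|+2)/\kappa$.

If $b_0$ is an independent copy of $b_1$, then given $b$ it takes each value with positive probability. Since $(b_0,b_1,\ldots)$ has the same law as $b$, the lemma follows.
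\end{proof}

We can now prove the second conjecture of \cite{CCL2} for independent signs.

\begin{theorem}\label{thm:iid}
If the $b_i$ are independent and identically distributed with $0<\PP(b_i=1)<1$, then almost surely $\spec A_n^b\to\Sigma_\pi$ in the Hausdorff metric.
\end{theorem}

\begin{proof}
Fix a nonzero $\lambda_0\in\sigma_\infty$ and $\epsilon>0$. As $\sigma_\infty$ is countable, it suffices to show that almost surely $A_n^b$ has an eigenvalue within $\epsilon$ of $\lambda_0$ for all large $n$.

Take $\Gamma$, $R$ and $k_1$ from Lemma~\ref{lem:tame}, where $\Gamma$ has radius less than $\epsilon$ and is small enough for Lemma~\ref{lem:trap}. Let $h$ be the word given by that lemma, and let $j=|h|$. Extend $b$ to an independent, identically distributed sequence indexed by $\mathbb Z$. For $x\in\mathbb Z$ consider the following three conditions.
\begin{enumerate}
\item The sequence $(b_{x-1},b_{x-2},\ldots)$ is $(\Gamma,R,k_1)$-tame.
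\item The subdiagonal of $A_h$ is $(b_{x+1},\ldots,b_{x+j-1})$.
\item The sequence $(b_{x+j+1},b_{x+j+2},\ldots)$ is $(\Gamma,R,k_1)$-tame.
\end{enumerate}
They involve disjoint sets of signs, so they hold together with positive probability. By the ergodic theorem, almost surely they hold for some $x\ge k_1$.

Let $n\ge x+j+k_1$. By (2) we can write $A_n^b=A_{uhu'}$ with $|u|=x$, and then
$$K_{uhu'}=XT_hY,\qquad X=e_1\tp T_u,\qquad Y=T_{u'}e_1 .$$
By (3), $\|Y\|\le R|Y_1|$ on $\Gamma$. The subdiagonal of $A_{u^t}$ is $(b_{x-1},\ldots,b_1)$, and $X\tp=\pm T_{u^t}e_1$ by \eqref{eq:transpose}. So (1) gives $\|X\|\le R|X_1|$ on $\Gamma$. Neither vector vanishes, since transfer matrices are invertible. By Lemma~\ref{lem:trap} and \eqref{eq:det}, $A_n^b$ has an eigenvalue inside $\Gamma$.
\end{proof}

Theorem~\ref{thm:ergodic} shows that independence in Theorem~\ref{thm:iid} cannot be weakened to ergodicity with full support. Our counterexamples spend a substantial part of their length on cancellation, which suggests the following deterministic strengthening. We have not proved it.

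\begin{conjecture}
If every pattern of length $k$ occurs in $b$ with limiting frequency $2^{-k}$, for all $k$, then $\spec A_n^b\to\Sigma_\pi$.
\end{conjecture}

\end{document}
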